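\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hid}{\mathrm{hid}}
\newcommand{\fac}{\mathrm{fac}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title[Hidden sets and polyhedral approximation]{Hidden sets measure the complexity of\\ polyhedral approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a convex body $C$ in a linear topological space hides at most $m$ points lying outside $(1+\delta)C$. We show that, for $\delta\le c/\ln^2m$, some intersection of $m$ half-spaces approximates $C$ within the factor $1+O(\delta\ln^2m)$, whatever the dimension. If polynomially many half-spaces are allowed, the optimal factor is $m^{\Theta(\delta)}$ for general bodies and $\min\{m,\delta^{-1}\ln m\}^{\Theta(\delta)}$ for symmetric ones. The first result comes from a piercing theorem for caps, which also yields a Hyers--Ulam theorem for piecewise affine functions.
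\end{abstract}

\subjclass[2020]{Primary 52A27, 46B07; Secondary 52A07, 52A35, 39B82}
\keywords{Hidden set; polyhedral approximation; cap; Hyers--Ulam stability}

\maketitle

\section{Introduction}

By a {\em convex body} in a real linear topological space $X$ we mean a closed convex set $C\ne X$, possibly unbounded, with zero in its interior. Following Banakh and Hetman \cite{BH}, we say that $C$ {\em hides} a set $A\subset X\setminus C$ if every segment joining two distinct points of $A$ intersects $C$. For $\lambda\ge1$ let
\begin{itemize}
\item $\hid(C,\lambda)$ be the supremum of the sizes of finite sets $A\subset X\setminus\lambda C$ hidden by $C$;
\item $\fac(C,\lambda)$ be the least finite number of closed half-spaces whose intersection $P$ satisfies $C\subset P\subset\lambda C$, or $\infty$ if there is no such $P$.
\end{itemize}
A half-space containing $C$ omits at most one point of a hidden set. Hence
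\begin{equation}\label{easy}
\hid(C,\lambda)\le\fac(C,\lambda).
\end{equation}

Banakh and Hetman \cite{BH} showed that, in a complete linear metric space, an infinite hidden set is the only obstruction to the polyhedrality of a closed convex set in its closed linear hull. In \cite{BH2} they characterized approximability by polyhedra in similar terms. Both results are qualitative. On the quantitative side, there are worst-case estimates for the number of facets (see \cite{Bar}). The economic cap coverings of B\'ar\'any and Larman \cite{BL} and the coverings of Arya, da Fonseca and Mount \cite{AFM} adapt to the given body, but they rest on volume estimates, which in dimension $n$ bring in factors such as $2^{O(n)}$. Dimension-free Helly-type theorems are known for Euclidean and uniformly convex spaces \cite{ABMT,Iv}.

Our main result reverses (\ref{easy}) for every convex body, with no loss in the number of half-spaces and a polylogarithmic loss in precision. Below, $K$ and $c$ are positive absolute constants, and $a\lesssim b$ means that $a$ is at most an absolute constant times $b$. By $\Ker(C)$ we denote the largest linear subspace contained in $C$. For positive integers $n,m$ put
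$$\ell(n,m)=\ln(3n\ln 3m),\qquad L(n,m)=\ell(n,m)\cdot\min\{\ell(n,m),\ln 3m\}.$$

\begin{theorem}\label{main}
Let $C\subset X$ be a convex body with $\hid(C,1+\delta)\le m$, where $m\ge2$ and $0<\delta\le\frac1{10}$. Then $n=\dim X/\Ker(C)$ is less than $4m$, and
$$\fac(C,1+\e)\le m\quad\mbox{whenever}\quad K\delta L(n,m)\le\e\le1.$$
Here $L(n,m)\lesssim\ln^2m$.
\end{theorem}

If we allow polynomially many half-spaces, then the order of the loss can be determined exactly. It turns out to depend on central symmetry.

\begin{theorem}\label{poly}
Let $m\ge2$, $0<\delta\le\frac1{10}$ and $\Lambda=\min\{m,\delta^{-1}\ln m\}$. For every convex body $C$ with $\hid(C,1+\delta)\le m$ we have:
\begin{enumerate}
\item $\fac(C,m^{K\delta})\le Km^3$;
\item $\fac(C,\Lambda^{K\delta})\le Km^3$ if $C=-C$.
\end{enumerate}
\end{theorem}

When $C$ is the unit ball of a normed space, (2) says that the space embeds into $l_\infty^N$, $N\le Km^3$, with distortion at most $\Lambda^{K\delta}$. Both distortions are optimal up to the value of $K$, even if far more half-spaces are allowed.

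\begin{theorem}\label{sharp}
There is $m_0$ such that for all $m\ge m_0$ and $0<\delta\le\frac1{10}$ there are finite-dimensional compact convex bodies $C_1$ and $C_2=-C_2$ with $\hid(C_i,1+\delta)\le m$ and
$$\fac(C_1,m^{c\delta})\ge\exp(m^c),\qquad\fac(C_2,\Lambda^{c\delta})\ge\exp(m^c).$$
\end{theorem}

Theorem~\ref{main} follows by polarity from a statement about caps. For a non-empty compact convex set $Q\subset\IR^n$ and an affine function $u$, define the {\em cap} $Q(u,\delta)=\{z\in Q:u(z)\le\min_Qu+\delta\}$.

\begin{theorem}\label{caps}
Let $\U$ be a convex set of affine functions on $\IR^n$, and let $F_0\subset Q$, $m\ge1$, $\delta>0$. Assume that among the caps $Q(u,\delta)$, $u\in\U$, that miss $F_0$, no $m+1$ are pairwise disjoint. Then there is a set $F\subset Q$ with $|F|\le m$ such that $F\cup F_0$ meets $Q(u,K\delta L(n,m))$ for every $u\in\U$.
\end{theorem}

For instance, let $F_0=\emptyset$ and let $\U$ be the dual unit ball of any norm on $\IR^n$. Then a set $Q$ without $m+1$ disjoint caps of width $\delta$ lies within Hausdorff distance $K\delta L(n,m)$ of an inscribed polytope with at most $m$ vertices. Here is another consequence.

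\begin{corollary}\label{HU}
Let $\varphi$ be a convex function on an open convex set $D\subset\IR^n$, and let $\delta>0$. Assume that among any $m+1$ points of $D$ there are two, $x$ and $y$, with $\frac{\varphi(x)+\varphi(y)}2-\varphi(\frac{x+y}2)\le\delta$. Then there are affine functions $a_1,\dots,a_m$ with $0\le\varphi-\max_ia_i\le K\delta L(n,m)$ on $D$.
\end{corollary}

For $m=1$ this is a case of the Hyers--Ulam Theorem \cite{HyU}, in which the order $\ln n$ is known to be optimal, as the entropy function shows (see \cite{Ch,DHR}). Corollary~\ref{HU} gives the same order for each fixed $m$.

The proofs occupy Sections~\ref{s:caps}--\ref{s:sharp}. The body $C_1$ is simple enough to be presented at once. It also shows that $L(n,m)$ in Theorem~\ref{main} cannot be replaced by $o(\ell(n,m))$.

\begin{example}\label{ex}
Let $l\ge9$ be an integer, $n=l^8$, $0<\delta\le\frac1{10}$, $\gamma=\delta/3$ and $q=1/(1-\gamma)$. The body
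$$C=\{x\in\IR^n:\|x_+\|_q\le1\mbox{ and }x_i\ge-\gamma/n\mbox{ for all }i\}$$
has $\hid(C,1+\delta)\le n+1$ and $\fac(C,D)\ge\exp(l^3)$ for $1\le D<l^\gamma$.
\end{example}

\begin{proof}
For each $i$, a hidden set has at most one point with $x_i<-\gamma/n$. So a hidden set of $n+2$ points outside $(1+\delta)C$ would contain two points $x,y$ with all coordinates $\ge-\gamma/n$ and $\|x_+\|_q,\|y_+\|_q>1+\delta$. Let $f,g\ge0$ be unit vectors of $l_{1/\gamma}^n$ norming $x_+$ and $y_+$. The functional $2^{-\gamma}\max\{f,g\}$ (coordinatewise maximum) is at most $1$ on $C$. At both $x$ and $y$ it is at least $2^{-\gamma}(1+\delta)-\gamma>1$. Thus $[x,y]$ misses $C$, a contradiction.

Now let $\mathcal F$ be a family of fewer than $\exp(l^3)$ functionals that are at most $1$ on $C$. Put $s=l^4$. For $f\in\mathcal F$ the numbers $w_i=s(f_i)_+^{1/\gamma}$ have sum at most $s$, so the set $B_f=\{i:w_i\ge l^{-2}\}$ has at most $l^6$ elements. A uniformly random $s$-element set $A\subset\{1,\dots,n\}$ satisfies
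$$\IP(|A\cap B_f|\ge l^3)\le\binom{l^4}{l^3}l^{-2l^3}\le(e/l)^{l^3}\le\exp(-l^3).$$
Hence we can fix $A$ with $|A\cap B_f|<l^3$ for all $f\in\mathcal F$. The point $x=s^{\gamma-1}\mathbf 1_A$ lies on the boundary of $C$. Enlarge $A\cap B_f$ to an $l^3$-element subset of $A$ and apply Jensen's inequality on this subset. With $u=l^\gamma$ we get
$$f(x)\le\frac1s\sum_{i\in A}w_i^\gamma\le\frac ul+\Big(1-\frac1l\Big)\frac1{u^2}\le\frac1u,$$
where the last inequality amounts to $u^2+u+1\le l$. So $ux$ belongs to $\bigcap_{f\in\mathcal F}\{f\le1\}$ but not to $DC$.
\end{proof}

\section{Preliminaries}

We begin with three combinatorial tools. The first will replace the repeated halving used in proofs of the Hyers--Ulam Theorem.

\begin{lemma}\label{merge}
Let some subsets of a set of size $m2^k$ be called good. Assume that singletons are good and that, for $j<k$, among any $m+1$ pairwise disjoint good sets of size $2^j$ there are two with good union. Then there is a good set of size $2^k$.
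\end{lemma}

\begin{proof}
Given $N_j$ disjoint good sets of size $2^j$, join pairs of them until at most $m$ are left. This produces $N_{j+1}\ge(N_j-m)/2$ disjoint good sets of size $2^{j+1}$. Starting with $N_0=m2^k$, we get $N_k+m\ge2^{-k}(N_0+m)>m$.
\end{proof}

The next two lemmas follow the scheme of Alon and Kleitman \cite{AK}: counting, duality, and then a net. The counting is the usual sample compression argument.

\begin{lemma}\label{sample}
Let $(S_x)_{x\in I}$ be a family of closed convex subsets of a non-empty compact convex set $Q\subset\IR^n$, and let $r,q,N$ be positive integers with $q\ge r\log_2N$. Assume one of the following conditions:
\begin{enumerate}
\item there is a map $\pi:I^r\to Q$ such that for any $x_1,\dots,x_N\in I$ some point of the form $\pi(x_{i_1},\dots,x_{i_r})$ belongs to $S_{x_i}$ for at least $q+r$ indices $i$;
\item $r=n$ and for any $x_1,\dots,x_N\in I$ some point belongs to $S_{x_i}$ for at least $q+r$ indices $i$.
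\end{enumerate}
Then there is a Borel probability measure $\mu$ on $Q$ with $\mu(S_x)\ge q/(2eN)$ for all $x\in I$.
\end{lemma}

\begin{proof}
Condition (2) implies (1). Indeed, let $\pi$ choose the point of $S_{x_1}\cap\dots\cap S_{x_n}$ nearest to the origin (any point of $Q$ if this set is empty). Let $z$ be the nearest point of the intersection of the $q+n$ sets given by (2). Helly's Theorem, applied to these sets and the open ball $\{y:|y|<|z|\}$, shows that $z$ is the value of $\pi$ on $n$ of them.

Assume (1). Let $\nu$ be a finitely supported probability measure on $I$, and put $\alpha=\max_{z\in Q}\nu\{x:z\in S_x\}$. Sample $x_1,\dots,x_N$ independently from $\nu$. The union bound over the indices $i_1,\dots,i_r$ and $q$ further indices gives
$$1\le N^r\binom Nq\alpha^q\le(2eN\alpha/q)^q.$$
So $\alpha\ge q/(2eN)$. By the Minimax Theorem, the required measure exists for each finite part of $I$. Each condition $\mu(S_x)\ge q/(2eN)$ defines a closed subset of the weakly compact space of probability measures on $Q$, so one measure satisfies all of them.
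\end{proof}

We use the $\e$-net theorem of Haussler and Welzl in the following form, see \cite[Chapter 10]{Mat}.

\begin{lemma}\label{net}
There is an absolute constant $K_0\ge1$ such that for any Borel probability measure $\mu$ on a compact set $Q\subset\IR^n$ and any $\alpha\in(0,1]$, some set of at most $K_0n\alpha^{-1}\ln(2/\alpha)$ points of $Q$ meets every closed half-space of measure at least $\alpha$.
\end{lemma}

For the rest of this section, $C$ is a convex body with $\hid(C,1+\delta)\le m$, where $m\ge2$ and $0<\delta\le\frac1{10}$. Let $p$ be its Minkowski functional, $C^\circ$ the set of linear functionals $f\le p$, and $\theta=1/(1+\delta)\ge\frac{10}{11}$.

\begin{lemma}\label{dual}
For any $x_0,\dots,x_m\in X$ with $p(x_i)>0$ there are $i\ne j$ and $f\in C^\circ$ with $f(x_i)\ge\theta p(x_i)$ and $f(x_j)\ge\theta p(x_j)$. In particular, $p(x_i+x_j)\ge\theta(p(x_i)+p(x_j))$.
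\end{lemma}

\begin{proof}
We may assume that all $p(x_i)=1$. If two of the points coincide, a supporting functional will do. Otherwise, for each $\lambda>1+\delta$ the points $\lambda x_i$ are not hidden, so $p>1/\lambda$ on some segment $[x_i,x_j]$, $i\ne j$. Letting $\lambda\to1+\delta$, we find such a segment on which $p\ge\theta$. It remains to separate it from the open convex set $\{p<\theta\}$.
\end{proof}

The functional $p$ is constant on the cosets of $\Ker(C)$, and $\|x\|=\max\{p(x),p(-x)\}$ is a norm on $X/\Ker(C)$.

\begin{lemma}\label{dim}
$\dim X/\Ker(C)<4m$.
\end{lemma}

\begin{proof}
Otherwise take a subspace of dimension $d=4m$. By the Dvoretzky--Rogers Lemma, it has a Euclidean norm $|\cdot|\ge\|\cdot\|$ and an orthonormal basis with $\|e_i\|^2\ge(d-i+1)/d$. After changing signs, $p(e_i)\ge\sqrt3/2$ for $i\le m+1$. Since $p(e_i+e_j)\le\sqrt2<\theta\sqrt3$ for $i\ne j$, this contradicts Lemma~\ref{dual}.
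\end{proof}

All functionals in $C^\circ$ are continuous and vanish on $\Ker(C)$. Therefore in Theorems~\ref{main} and \ref{poly} we may pass to the quotient and assume that $X=\IR^n$, $1\le n<4m$, and $\Ker(C)=\{0\}$. Then $C^\circ$ is a compact convex subset of $\IR^n$.

\begin{lemma}\label{maurey}
If $C=-C$, then for any finite sequence of unit vectors with mean $\bar x$ and any $r\ge1$, the mean $y$ of some $r$ of its terms (with repetitions allowed) satisfies $\|\bar x-y\|\lesssim\sqrt{(\ln m)/r}$.
\end{lemma}

\begin{proof}
Suppose that a $d$-dimensional subspace of $X$ has a Euclidean norm with $|\cdot|\le\|\cdot\|\le1.1|\cdot|$. A spherical cap $\{y:\la x,y\ra>\frac14\}$ has measure at most $e^{-d/32}$, so there are at least $e^{d/32}$ Euclidean unit vectors with pairwise inner products at most $\frac14$. Any two of them satisfy $\|x+y\|\le1.1\sqrt{5/2}<2\theta$. By Lemma~\ref{dual}, $d\le32\ln m$.

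Let $Z=\sum_{i\le r}g_iy_i$, where the $y_i$ are unit vectors and the $g_i$ are independent standard Gaussian variables. Then $\sigma^2=\sup_{f\in C^\circ}\IE f(Z)^2\le r$. The Gaussian form of the Dvoretzky--Milman Theorem \cite[Chapter 4]{Pis} provides a subspace as above with $d=\lfloor c(\IE\|Z\|/\sigma)^2\rfloor$. Hence $\IE\|Z\|\lesssim\sqrt{r\ln m}$, and the same bound follows for random signs in place of the $g_i$.

We finish by Maurey's empirical method. Choose $r$ terms $y_i$ of the sequence independently and uniformly. By symmetrization, their mean $y$ satisfies $\IE\|\bar x-y\|\le\frac2r\IE\|\sum_i\pm y_i\|\lesssim\sqrt{(\ln m)/r}$.
\end{proof}

\section{Proof of Theorem~\ref{caps}}\label{s:caps}

After rescaling $\U$ and adding all constants to its members, we may assume that $\delta=1$ and $\U+\IR=\U$. All functions are now considered on $Q$. For an affine function $u$ write $u_*=\min_Qu$ and $u^0=u-u_*$. Put
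$$\U^+=\{u\in\U:u_*\ge0\},\qquad\U^0=\{u\in\U:u_*=0\}.$$
Two functions $v,w\in\U^0$ are {\em neighbors} if the caps $\{v\le1\}$ and $\{w\le1\}$ intersect. In particular, each $v$ is its own neighbor.

Let $k\ge2$ be the least integer with $2^{k-2}\ge n\log_2(m2^k)$, and put
\begin{gather*}
t=2k,\qquad h=22\min\{m,K_0n\ln3m\},\qquad T=\lceil41\ln h\rceil,\\
b=6t+4T,\qquad B=4Tb,\qquad M=80B.
\end{gather*}
Then $t\lesssim\ell(n,m)$ and $20\le T\lesssim\min\{\ell(n,m),\ln3m\}$, so $M\lesssim L(n,m)$. For $u,v\in\U^0$ we say that
\begin{itemize}
\item $v$ {\em refines} $u$ if $u\le3v+2B$;
\item $u$ is {\em light} if there is a Borel probability measure $\mu$ on $Q$ with $\mu\{v\le t\}\ge1/h$ for every $v$ refining $u$;
\item $v$ is {\em centered} if there is a point $c_v\in Q$ with $w(c_v)\le M$ for every neighbor $w$ of $v$.
\end{itemize}
Light functions will be handled by a maximal disjoint family of centered caps. The caps of the other functions will have such large measure that the unused part of our $m$ points suffices to pierce them. The key step is the following lemma.

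\begin{lemma}\label{key}
Every light function $u$ has a centered refinement.
\end{lemma}

\begin{proof}
Let $\mu$ witness that $u$ is light. Given $\beta\in\{B,b\}$, put $\tau=20\beta$, and for an affine function $d$ let $Z(d)=\int e^{-d^0/\tau}\,\mathrm d\mu\le1$. Let $\mu_d$ be the probability measure with density $e^{-d^0/\tau}/Z(d)$ with respect to $\mu$. The {\em $\beta$-process} replaces $d$ by $d+w$ as long as there is $w\in\U^+$ with
\begin{equation}\label{step}
(d+w)_*\le d_*+\beta\quad\mbox{and}\quad\int e^{-w/\tau}\,\mathrm d\mu_d<e^{-1/10}.
\end{equation}
We run the $B$-process starting from $Tu$, and then the $b$-process starting from its result.

\begin{claim}\label{stop}
Each process stops after fewer than $T$ steps. Every function $d$ that occurs is a sum of $j$ members of $\U^+$, where $T\le j\le3T$, the function $d^0/j$ refines $u$, and $Z(d)>e^{-T/20}$.
\end{claim}

\begin{proof}
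Consider the two processes in turn. After at most $T$ steps of either, $d$ is a sum of $j\in[T,3T]$ members of $\U^+$, with $d\ge Tu$ and $d_*\le2TB$. By convexity $v=d^0/j\in\U^0$, and $Tu\le jv+d_*\le3Tv+2TB$. So $v$ refines $u$. Since $\tau\ge120t$ and $T>40\ln h$, we get
$$Z(d)\ge h^{-1}e^{-3Tt/\tau}>e^{-T/20}.$$
On the other hand, by (\ref{step}) each step multiplies $Z(d)$ by less than $e^{\beta/\tau-1/10}=e^{-1/20}$. Hence a process cannot make $T$ steps.
\end{proof}

Let $d_1\le d_2$ be the results of the two processes, and let $\mu_1,\mu_2$ be the corresponding measures, formed with $\tau_1=20B$ and $\tau_2=20b$ respectively. We shall prove that the refinement $v=d_2^0/j$ given by Claim~\ref{stop} is centered. Put $E=\{d_2^0\le2Tb\}$.

\begin{claim}\label{inner}
For each neighbor $w$ of $v$, the set $E_w=E\cap\{w\le\tau_2\}$ has $\mu_2(E_w)\ge\frac34$.
\end{claim}

\begin{proof}
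By Claim~\ref{stop}, $\mu_2(Q\setminus E)\le e^{-T/10}e^{T/20}\le h^{-2}\le\frac1{20}$. Evaluating at a point where $v\le1$ and $w\le1$, we get $(d_2+w)_*\le(d_2)_*+3T+1\le(d_2)_*+b$. As the $b$-process has stopped, $\int(1-e^{-w/\tau_2})\,\mathrm d\mu_2\le\frac1{10}$. Hence $\mu_2\{w>\tau_2\}\le\frac15$.
\end{proof}

\begin{claim}\label{outer}
If $z\in E$, $w\in\U^+$ and $w(z)\le\tau_2$, then $\int e^{-w/\tau_1}\,\mathrm d\mu_1\ge\frac9{10}$.
\end{claim}

\begin{proof}
Since $d_1\le d_2$ and $(d_2)_*\le(d_1)_*+Tb$, we have
$$(d_1+w)_*\le d_2(z)+\tau_2\le(d_1)_*+3Tb+20b\le(d_1)_*+B.$$
The claim follows because the $B$-process has stopped.
\end{proof}

These claims bound the neighbors of $v$ in measure. To bound them at a single point we need a bound in mean, which we obtain by a change of density in the spirit of Nikishin's factorization theorem.

By the compactness of $Q$, it suffices to find a point at which finitely many given neighbors $w_1,\dots,w_s$ are at most $M$. For $z\in Q$ let $W_z$ be the convex hull of $\{w_i:z\in E_{w_i}\}$. If $W_z$ is empty, put $g_z=1$. Otherwise choose $w_z\in W_z$ minimizing $\int e^{-w/\tau_1}\,\mathrm d\mu_1$ over $w\in W_z$, and put $g_z=e^{-w_z/\tau_1}$. We let this choice depend only on $W_z$, so that $z\mapsto g_z$ is measurable and takes finitely many values. We have $0\le g_z\le1$, and $\int g_z\,\mathrm d\mu_1\ge\frac9{10}$ by Claim~\ref{outer}. If $z\in E_{w_i}$, then differentiation at the minimum in the direction $w_i-w_z$ gives
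\begin{equation}\label{mean}
\int w_ig_z\,\mathrm d\mu_1\le\int w_ze^{-w_z/\tau_1}\,\mathrm d\mu_1\le\tau_1.
\end{equation}

Put $G(y)=\int g_z(y)\,\mathrm d\mu_2(z)$ and $S=\{G\ge\frac34\}$. Since $\int(1-G)\,\mathrm d\mu_1\le\frac1{10}$, we have $\mu_1(S)\ge\frac12$. By Claim~\ref{inner}, $\int_{E_{w_i}}g_z(y)\,\mathrm d\mu_2(z)\ge\frac12$ for all $y\in S$. Integrating (\ref{mean}) over $z\in E_{w_i}$ with respect to $\mu_2$, we obtain $\int_Sw_i\,\mathrm d\mu_1\le2\tau_1$. Thus all the affine functions $w_i$ are at most $4\tau_1=M$ at the barycenter of the normalized restriction of $\mu_1$ to $S$. This completes the proof of Lemma~\ref{key}.
\end{proof}

Choose a maximal family of centered functions $v_1,\dots,v_r$ whose caps $\{v_i\le1\}$ are pairwise disjoint and miss $F_0$. By assumption $0\le r\le m$. Put $m'=m-r$ and $F_1=F_0\cup\{c_{v_1},\dots,c_{v_r}\}$. By maximality, each centered function is at most $M$ at some point of $F_1$. By Lemma~\ref{key}, each light function is at most $3M+2B$ at some point of $F_1$. Hence the set
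$$\mathcal R=\{u\in\U^0:u>3(M+t)+2B\mbox{ on }F_1\}$$
contains no light function. Since $3(M+t)+2B\lesssim L(n,m)$, the next lemma finishes the proof of Theorem~\ref{caps}.

\begin{lemma}
Some set of at most $m'$ points of $Q$ meets all the caps $H_u=\{u\le3t+2B\}$, $u\in\mathcal R$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal R\ne\emptyset$. Every refinement of a member of $\mathcal R$, including that member itself, belongs to
$$\V=\{v\in\U^0:v>M+t\mbox{ on }F_1\}.$$
If $w\in\U^0$ and $w>M$ on $F_1$, then the cap $\{w\le1\}$ misses $F_0$ and all the caps $\{v_i\le1\}$. Consequently $m'\ge1$, and among any $m'+1$ such functions $w$ two are neighbors.

Take any $N=m'2^k$ members of $\V$, with repetitions allowed. Call a set of $2^j$ indices, $j\le k$, good if the mean $\bar v$ of the corresponding functions has $\bar v_*\le j$. In that case $\bar v^0>M$ on $F_1$. So among any $m'+1$ good sets of size $2^j$ there are two whose means are both at most $j+1$ at a common point, and Lemma~\ref{merge} applies. It gives $2^k$ of our functions whose mean is at most $k$ at some point. As they are non-negative, at least $2^{k-1}$ of them are at most $t$ there. Lemma~\ref{sample}(2) with $q=2^{k-2}\ge n$ now yields a probability measure $\mu$ on $Q$ such that
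$$\mu\{v\le t\}\ge\frac1{8em'}\ge\frac1{22m'}\quad\mbox{for all }v\in\V.$$

Let $u\in\mathcal R$ and $\alpha=h/(22m')$. The cap $H_u$ contains $\{v\le t\}$ for each refinement $v$ of $u$. If $\mu(H_u)\le\alpha$, then the normalized restriction of $\mu$ to $H_u$ would witness that $u$ is light. Therefore $\mu(H_u)>\alpha$. In particular $\alpha<1$, so $h<22m$ and hence $h=22K_0n\ln3m$. By Lemma~\ref{net}, all the caps $H_u$ can be pierced by at most
$$K_0n\alpha^{-1}\ln(2/\alpha)\le m'\,\frac{\ln2m'}{\ln3m}\le m'$$
points.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{HU}}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{dim} gives $n<4m$, and hence $L(n,m)\lesssim\ln^2m$. Let $Q=C^\circ$ and $F_0=\{0\}$, and let $\U$ consist of the functions $f\mapsto-f(x)$, $x\in C$. The corresponding caps are $\{f\in Q:f(x)\ge p(x)-\delta\}$. Such a cap misses $0$ only if $p(x)>\delta$. Since $\theta p(x)\ge p(x)-\delta$ on $C$, Lemma~\ref{dual} verifies the assumption of Theorem~\ref{caps}.

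If the constant in Theorem~\ref{main} is large enough, we obtain a set $F\subset C^\circ$ with $|F|\le m$ such that for every $x$ with $p(x)=1$ some $f\in F\cup\{0\}$ has $f(x)\ge1-\e/2$. This $f$ is non-zero. So $P=\bigcap_{f\in F}\{f\le1\}$ satisfies $C\subset P\subset(1-\e/2)^{-1}C\subset(1+\e)C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{HU}]
Fix a non-empty compact convex set $D'\subset D$. Let $Q\subset\IR^{n+1}$ be the closed convex hull of the affine functions supporting $\varphi$ at points of $D'$. It is compact and consists of minorants of $\varphi$. Let $\U$ consist of the functions $a\mapsto-a(x)$, $x\in D'$. If $x,y\in D'$ satisfy the inequality in the statement, then a function supporting $\varphi$ at $\frac{x+y}2$ lies in both corresponding caps of width $2\delta$. By Theorem~\ref{caps} with $F_0=\emptyset$, there are $m$ affine minorants of $\varphi$ whose maximum approximates $\varphi$ on $D'$ with error $\lesssim\delta L(n,m)$.

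Now let $D'$ run through an increasing sequence exhausting $D$. After passing to a subsequence, each of the $m$ sequences of minorants either converges or tends to infinity in norm. A sequence of the second kind tends to $-\infty$ at every point of $D$, because it is uniformly bounded above near that point. So the limits of the convergent sequences are as required.
\end{proof}

\section{Proof of Theorem~\ref{poly}}

Fix an integer $k\ge1$, to be specified below, and put $a=\theta^k$, $s=2^k$, $N=ms$. For $x$ with $p(x)=1$ let $S_x=\{f\in C^\circ:f(x)\ge a^4\}$.

Given points $x_1,\dots,x_N$ with $p(x_i)=1$, call a set $J$ of $2^j$ indices good if $p(\sum_{i\in J}x_i)\ge(2\theta)^j$. By Lemmas~\ref{dual} and \ref{merge}, the mean $\bar x$ of some $s$ of these points has $p(\bar x)\ge a$. Since $f(x_i)\le1$ for $f\in C^\circ$, every $f\in C^\circ$ with $f(\bar x)\ge a^2$ belongs to $S_{x_i}$ for at least
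\begin{equation}\label{count}
s\,\frac{a^2-a^4}{1-a^4}\ge\frac{sa^2}2
\end{equation}
indices $i$. We shall apply Lemma~\ref{sample} with $q=\lceil sa^2/4\rceil$ and an integer $r\ge1$ such that
\begin{equation}\label{cond}
8r\log_2(m2^k)\le sa^2=(2\theta^2)^k.
\end{equation}
This condition ensures that $q\ge r\log_2N$ and $q+r\le sa^2/2$.

For a general body take $r=n<4m$, and let $k_1$ be the least $k$ with $32m\log_2(m2^k)\le(2\theta^2)^k$. For $k=k_1$, condition (2) of Lemma~\ref{sample} follows from (\ref{count}). As $\theta^{-4}<\frac32<2\theta^2$, we have $k_1\lesssim\ln m$ and, by minimality,
\begin{equation}\label{k1}
\theta^{-4k_1}\le(2\theta^2)^{k_1}\lesssim m\ln m.
\end{equation}

For a symmetric body there is a second option. Take $r=\lceil A\delta^{-2}a^{-2}\ln m\rceil$ with a large absolute constant $A$. By Lemma~\ref{maurey}, the mean $y$ of some $r$ of the points $x_i$ satisfies $\|\bar x-y\|\le a\delta/4\le(a-a^2)/2$. Every $f\in C^\circ$ with $f(y)=\|y\|$ then has $f(\bar x)\ge a^2$. Let $\pi$ assign to each $r$-tuple a functional in $C^\circ$ norming its mean. Then condition (1) of Lemma~\ref{sample} holds as soon as (\ref{cond}) does. Since $2\theta^4>\frac43$, this happens for some $k=k_2\lesssim\ln(\delta^{-1}\ln m)$.

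Take $k=k_1$ for part (1) and $k=\min\{k_1,k_2\}\lesssim\ln\Lambda$ for part (2). Lemma~\ref{sample} gives a probability measure on $C^\circ$ for which all the sets $S_x$ have measure at least $\alpha=a^2/(8em)$. By (\ref{k1}), $\alpha^{-1}\lesssim m\sqrt{m\ln m}$. By Lemma~\ref{net}, a set $F\subset C^\circ$ with $|F|\lesssim m^3$ meets every $S_x$. The polyhedron $P=\bigcap_{f\in F}\{f\le1\}$ satisfies $C\subset P\subset a^{-4}C\subset e^{4k\delta}C$, which proves both parts.\qed

\section{Proof of Theorem~\ref{sharp}}\label{s:sharp}

The body $C_1$ is given by Example~\ref{ex} with $l=\lfloor(m-1)^{1/8}\rfloor$. To define $C_2$, put $n=\lfloor\sqrt m\rfloor$, $\gamma=\delta/10$, and
$$\eta=\min\big\{\tfrac12,\max\{n^{-1/16},(\gamma^2\ln n)^{1/3}\}\big\},\qquad\lambda=\Big(\frac{\ln n}{4\eta}\Big)^{1/2}.$$
Then $\lambda^2\ge\frac14\min\{n^{1/16},(\gamma^{-1}\ln n)^{2/3}\}$. For large $m$, uniformly in $\delta$, we have $9\le\lambda\le n^{1/16}$ and $\lambda\ge\Lambda^{1/100}$. For a probability vector $g\in\IR^n$ let $H(g)=\sum_ig_i\ln(ng_i)\in[0,\ln n]$. Let $C_2$ be the unit ball of the norm
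$$\|x\|=\max_g\frac{|\la g,x\ra|}{(\eta+H(g))^\gamma},$$
where $g$ runs over all probability vectors. The theorem follows from the next two lemmas.

\begin{lemma}
$\hid(C_2,1+\delta)\le n^2$.
\end{lemma}

\begin{proof}
Since $(1-8\gamma)(1+\delta)\ge1$, it suffices to show that among any $n^2+1$ unit vectors there are two on which some $f\in C_2^\circ$ is at least $1-8\gamma$. For each vector $x$ fix a maximizing $g$. Group the vectors by the sign of $\la g,x\ra$ and by the dyadic interval containing $\eta+H(g)$. For large $n$ there are at most $n/16$ groups. So, up to a common change of sign, we get $R\ge16n$ vectors $x^1,\dots,x^R$ and a number $\sigma>0$ with
$$\la g^a,x^a\ra\ge\sigma^\gamma\quad\mbox{and}\quad\eta+H(g^a)\le2\sigma\quad\mbox{for all }a\le R.$$

Choose $a$ uniformly and then a coordinate $i$ with distribution $g^a$. Let $b$ be a conditionally independent copy of $a$ given $i$. Let $\bar g$ be the distribution of $i$, and $g^{ab}$ its conditional distribution given $(a,b)$. By conditional independence, the mutual information satisfies $I(i;a,b)\le2I(i;a)$. Hence
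$$\IE H(g^{ab})=H(\bar g)+I(i;a,b)\le2\big(H(\bar g)+I(i;a)\big)=2\,\IE H(g^a).$$
Put $W=(\eta+H(g^{ab}))^\gamma$. By Jensen's inequality, $\IE W^2\le(4\sigma)^{2\gamma}$. Both $\la g^{ab},x^a\ra$ and $\la g^{ab},x^b\ra$ are at most $W$ and have expectation $\IE\la g^a,x^a\ra\ge\sigma^\gamma$. So $\IE W\ge\sigma^\gamma$, and the non-negative variable $\Delta=2W-\la g^{ab},x^a+x^b\ra$ satisfies
$$\IE\Delta\le2(4^\gamma-1)\sigma^\gamma\le4\gamma\sigma^\gamma.$$
Moreover, $\IP(a=b)=\sum_{i,a}R^{-1}g^a_i\,\IP(a\mid i)\le n/R\le\frac1{16}$. By the Cauchy--Schwarz inequality, $\IE(W\mathbf 1_{a\ne b})\ge\sigma^\gamma-\frac14(4\sigma)^\gamma\ge\frac12\sigma^\gamma$. Thus $\Delta\le8\gamma W$ for some pair $a\ne b$, and $f=g^{ab}/W$ is the required functional.
\end{proof}

\begin{lemma}
$\fac(C_2,D)\ge\frac14\exp(\frac12n^{1/4})$ for $1\le D<\lambda^{\gamma/2}$.
\end{lemma}

\begin{proof}
Let $x\in\{-1,1\}^n$ have independent coordinates with $\IP(x_i=-1)=\eta$. By Chebyshev's inequality, with probability at least $\frac12$ at most $\frac65\eta n$ coordinates are negative. In that case the uniform distribution $g$ on the positive coordinates has $H(g)\le-\ln(1-\frac65\eta)\le2\eta$, and so $\|x\|\ge(3\eta)^{-\gamma}$.

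For a probability vector $g$, let $\rho$ be the sum of its coordinates exceeding $n^{-1/2}$, and let $g'$ be obtained by replacing these coordinates with zeros. Then $\|g'\|_2\le n^{-1/4}$. The sum $H(g)=\sum_i(g_i\ln(ng_i)-g_i+\frac1n)$ has non-negative terms, so $H(g)\ge\rho(\frac12\ln n-1)\ge\frac14\rho\ln n$. There are two cases. If $\rho\ge1/\lambda$, then $\eta+H(g)\ge\eta\lambda$. If $\rho<1/\lambda$, then
$$|\la g,x\ra-\la g',x-\IE x\ra|\le(1-\rho)(1-2\eta)+\rho\le1-2\eta+2\eta/\lambda.$$

Every $f\in C_2^\circ$ is a convex combination of vectors $\pm(\eta+H(g))^{-\gamma}g$. Let $\kappa$ be the total weight of the terms falling under the second case. We obtain a vector $f'$, independent of $x$, with $\|f'\|_2\le n^{-1/4}$ and
$$\eta^\gamma f(x)\le(1-\kappa)\lambda^{-\gamma}+\kappa\big(1-2\eta+2\eta/\lambda+|\la f',x-\IE x\ra|\big).$$
By Hoeffding's inequality, $|\la f',x-\IE x\ra|\le n^{-1/8}\le\eta/\lambda$ outside an event of probability at most $2\exp(-\frac12n^{1/4})$. Next, $1-2\eta+3\eta/\lambda\le\lambda^{-\gamma}$. This is clear if $\eta=\frac12$. Otherwise $\eta^3\ge\gamma^2\ln n$, so $\eta\ge\gamma\lambda$ and
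$$1-2\eta+3\eta/\lambda\le1-\eta\le e^{-\gamma\lambda}\le\lambda^{-\gamma}.$$

Therefore, for any family $\mathcal F\subset C_2^\circ$ of fewer than $\frac14\exp(\frac12n^{1/4})$ functionals there is $x$ with $\|x\|\ge(3\eta)^{-\gamma}$ and $f(x)\le(\eta\lambda)^{-\gamma}$ for all $f\in\mathcal F$. The polyhedron $\bigcap_{f\in\mathcal F}\{f\le1\}$ then contains a point of norm at least $(\lambda/3)^\gamma\ge\lambda^{\gamma/2}$.
\end{proof}

\section{Open Problems}

With polynomially many half-spaces the loss in precision has order $\ln m$. With only $m$ half-spaces our results place it between $\ln m$ and $\ln^2m$.

\begin{problem}
Does Theorem~\ref{main} remain true with $\ln m$, or even $\ln 2n$, in place of $L(n,m)$?
\end{problem}

For symmetric bodies one may also hope to combine the precision of Theorem~\ref{poly}(2) with the number of half-spaces in Theorem~\ref{main}.

\begin{problem}
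Let $C=-C$ and $\hid(C,1+\delta)\le m$, with $m$, $\delta$ and $\Lambda$ as in Theorem~\ref{poly}. Is $\fac(C,\Lambda^{K\delta})\le m$ for some absolute constant $K$?
\end{problem}

\end{document}
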